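\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\qd}{\mathsf d}
\newcommand{\qb}{\mathsf b}
\newcommand{\mt}{\mathsf t}
\newcommand{\ve}{\varepsilon}
\newcommand{\us}{\underline s}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[1]{\langle #1\rangle}

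\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\sl Refined invariants and TQFTs\\[0.3cm]
from generically semisimple categories}

\bigskip
\parbox{12cm}{\small{\bf Abstract}: We extend the spin and cohomological
refinements of the Turaev--Viro invariant to graded ribbon categories which
need be neither finite nor semisimple. Each refined state sum is a product of
two surgery invariants, and the state sum of modified $6j$-symbols is a finite
sum of refined ones. We prove the corresponding decomposition for the state
spaces and operators of the TQFT. For every simple Lie algebra, under a
coprimality condition on the root of unity, the Geer--Patureau-Mirand invariant
of an arbitrary flat bundle is a product of two
Costantino--Geer--Patureau-Mirand invariants.}
\end{center}

\section*{Introduction}

Turaev and Walker showed that the Turaev--Viro invariant of a modular category
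is the product of the Reshetikhin--Turaev invariants of $M$ and $-M$ (see
\cite{T}). Roberts gave a short proof with his chain-mail link \cite{R1}, and
refined the $SU(2)$ formula by spin structures and cohomology classes
\cite{R2}. Beliakova \cite{B} treated the reduced $SU(N,K)$ categories of
Blanchet \cite{Bl}. For a spin$^d$ structure $s$ and $h\in H^1(M;\Z/d)$, where
$d=\gcd(N,K)$, she defined a state sum $Z(M,s,h)$ and proved
\begin{equation}\label{old}
Z(M)=\sum_{s,h}Z(M,s,h),\qquad Z(M,s,h)=\tau(M,s+h)\,\tau(-M,s),
\end{equation}
together with versions for cobordisms.

Refined surgery invariants and spin TQFTs were later obtained from general
modular categories \cite{BBC,GR}. Turaev and Virelizier identified the state
sum theory of a (graded) spherical fusion category with the surgery theory of
its center \cite{TV1,TV2}. The analogous question for finite non-semisimple
categories is the subject of \cite{BCG}. Quantum groups at roots of unity also
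lead to categories which are neither finite nor semisimple. For these there are
state sums of modified $6j$-symbols \cite{GPT2,GP,CGHP}, and there are surgery
invariants and TQFTs \cite{CGP,BCGP1,D,DGP}. We know of no published comparison
of these two theories.

\medskip
In this article we extend (\ref{old}) to categories which are semisimple only
in generic degrees, and finite only up to tensoring with a group $A$ of
invertible objects. All modular and all relative modular categories are of this
kind. The manifold now contains a link $L$, which is invisible in the
semisimple case. We prove (Theorems \ref{split} and \ref{fact})
$$
\TV(M,L,h)=\frac1{n\zeta}\sum_s Z(M,L,s,h),
$$
$$
Z(M,L,s,h)=\tau(M,L,s+h)\,\tau(-M,-L,s).
$$
Here $\TV$ is the state sum of modified $6j$-symbols of a quotient category in
which a subgroup $B\subset A$ of finite index $n$ becomes trivial, and $\zeta$
is a constant. As an application, Theorem \ref{qg} expresses the invariants of
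\cite{GP} through those of \cite{CGP}, for all simple Lie algebras and all flat
bundles, abelian or not.

In the last section we pass from numbers to TQFTs. The state space of the state
sum theory is
$$
\TV(\Sigma,h)\cong\bigoplus_s\ \bigoplus_{a\in A,\,b\in B}
\Hom\big(\V_a(\Sigma,s),\V_{a\otimes b}(\Sigma,s+h)\big),
$$
where the $\V_a$ are the state spaces of the surgery theory. A cobordism $W$
acts through the surgery operators of $W$ and $-W$ (Theorem \ref{tqft}).

Several of our tools are borrowed. The graded chain-mail link is that of
\cite{R1,R2,B}, and links are inserted into it as in \cite{BFG}. The treatment
of non-generic degrees, the cutting along spheres and the grading of the state
spaces follow \cite{CGP,BCGP1,D}. Lemma \ref{onto} adapts an idea of \cite{R3}.

\section{Definitions}

Manifolds are compact and oriented, and $DW=W\cup_\partial -W$ is the double of
$W$. Links and graphs are framed and oriented. Categories are strict, additive
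and $\C$-linear, with finite-dimensional morphism spaces and $\End(\one)=\C$.

\hd{Graded categories.}
Let $G$ be an abelian group. Let $X=-X$ be a subset, possibly empty, such that
no finite family of translates of $X$ covers $G$. Elements outside $X$ are
called {\it generic}. Let $\cC=\bigoplus_{x\in G}\cC_x$ be a graded ribbon
category. We use homogeneous objects only, write $|V|$ for the degree, and call
$V$ generic if $|V|$ is. We make three assumptions.

\begin{itemize}
\item[(C1)] For generic $x$ the category $\cC_x$ is semisimple, with a nonempty
set $I_x$ of classes of simple objects. These objects are projective and their
evaluation maps are epimorphisms. The projective objects carry a modified trace
$\mt$, and $\qd(V)=\mt(\id_V)\neq0$ for $V\in I_x$.
\end{itemize}

A modified trace is a cyclic family of linear forms $\End(P)\to\C$ which is
unchanged by partial traces. If a closed colored graph $T\subset S^3$ has a
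projective edge, cutting this edge and applying $\mt$ gives an isotopy
invariant $\br T$ \cite{GPT1,D}. All closed graphs below are assumed to have
such an edge. When $\one$ is projective this is no restriction.

\hd{Invertible objects.}
\begin{itemize}
\item[(C2)] There are a group $A$ of classes of invertible objects of degree
$0$, a bicharacter $\psi:G\times A\to\C^*$, and $v\in G$ with $2v=0$, such that
the double braiding of $a\in A$ with $V$ is $\psi(|V|,a)$ and the twist of $a$
is $\psi(v,a)$. The group $A$ acts on each $I_x$ with finitely many orbits and
finite stabilizers $A_V$.
\end{itemize}

The degrees of its edges turn $T$ into a $G$-valued cycle $[T]$. For a knot
$K\subset S^3\setminus T$ with framing number ${\rm fr}(K)$ put
$s_T(K)=\lk(K,[T])+{\rm fr}(K)v$. Write $K_a$ for $K$ colored by $a$. By (C2)
it can be unlinked and unknotted, so
\begin{equation}\label{erase}
\br{T\cup K_a}=\dim(a)\,\psi(s_T(K),a)\,\br T,\qquad \dim(a)=\pm1 .
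\end{equation}

\hd{Graded killing property.}
Let $P$ be projective of degree $0$. By (C1) it is a retract of
$P\otimes V^*\otimes V$ for generic simple $V$, hence of a sum of objects
$V'^*\otimes V$ with $V'$ generic simple. It follows that $\mt$ pairs
$\Hom(a,P)$ and $\Hom(P,a)$ nondegenerately, and that these spaces vanish for
almost all $a\in A$. Choose dual bases $f_i$, $f^i$ and put
$\Pi^a_P=\dim(a)\sum_if_if^i$. This endomorphism is natural in $P$ and
satisfies
\begin{equation}\label{shift}
\Pi^{aa'}_{P\otimes a'}=\Pi^a_P\otimes\id_{a'} .
\end{equation}
For generic $x$ choose representatives of the orbits and set
$$\Omega_x=\sum_{V\in I_x/A}\frac{\qd(V)}{|A_V|}\,V .$$
\begin{itemize}
\item[(C3)] There is $\zeta\neq0$ such that, for all such $P$ and $x$, a
positive $0$-framed meridian colored by $\Omega_x$ acts on $P$ as
$\zeta\sum_{a\in A}\psi(x,a)\Pi^a_P$.
\end{itemize}
By naturality it suffices to check (C3) for $P=V'^*\otimes V$. We fix
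$\cD=\sqrt\zeta$ and put $\omega_x=\Omega_x/\cD$.

\hd{Examples.}
(a) Let $\cC$ be modular, and let $A$ be a group of invertible objects with
trivial mutual double braidings. The double braiding grades $\cC$ by
$G=\Hom(A,\C^*)$. Take $X=\emptyset$ and let $v$ be the twist. The Fourier
transform over $A$ of the usual killing property is (C3), with
$\zeta=\dim\cC/|A|^2$ (compare \cite{BBC}). For the reduced $SU(N,K)$ category
we get $G=\Z/d$, with $v=d/2$ in the spin case and $v=0$ in the cohomological
case. Here $\cD^{-1}$ is the constant $d\eta$ of \cite{B}.

(b) Let $\cC$ be relative modular \cite{D}, with periodicity group $A$. Then
$v=0$, the action of $A$ is free, and (C3) is the relative modularity
condition.

\subsection{Spin structures}

Following \cite{Bl,BBC,BCGP2}, a {\it structure} on a 3-manifold $Y$ is a class
in $H^1(FY;G)$, where $FY$ is the oriented frame bundle, whose value on the
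nontrivial loop of a fibre is $v$. Structures form a torsor over $H^1(Y;G)$.
For $v=0$ they are cohomology classes, and for $(G,v)=(\Z/d,d/2)$ they are
spin$^d$ structures.

A framed knot $K$ lifts to $FY$. We write $s(K)$ for the value of $s$ on the
lift plus $v$, so that $s$ vanishes on small $0$-framed unknots. These values
identify the structures on $Y$ with those on $-Y$. A structure on a surface is
one on its product with an interval.

A structure on $Y\setminus T$ is {\it compatible} with the graph $T$ if it takes
the value $|V|$ on the positive meridian of every $V$-colored edge. For $Y=S^3$
the only such structure is $s_T$. Let $Y=S^3(R)$ be obtained by surgery. A
compatible structure is then determined by its values $c_i$ on the meridians of
the components $R_i$, which we call their {\it degrees}. It equals
$s_{R\cup T}$, where $R_i$ is counted with coefficient $c_i$. The degrees are
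subject only to the characteristic equations
\begin{equation}\label{char}
s_{R\cup T}(R_i')=0,
\end{equation}
where $R_i'$ is the parallel of $R_i$. Sliding a strand of degree $x$ over
$R_i$ changes $c_i$ into $c_i-x$.

\subsection{Surgery invariants}

For generic simple $V$, the identity of a projective object $P$ factors through
$P\otimes V^*\otimes V\to P$. So we can grow a small $V$-colored arc, a {\it
finger}, on a projective edge of $T$ without changing any value. A {\it
resolution} of a surgery presentation is obtained by sliding a finger over each
of some components of $R$, so that all degrees become generic. We then color
each component by $\omega$ of its new degree and write $\br{R\cup T}$ for the
value.

\begin{prop}\label{inv}
The value $\br{R\cup T}$ does not depend on the resolution, and with this
convention (C3) holds for all $x\in G$. There is a constant $\Delta\neq0$ such
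that
$$\tau(Y,T,s)=\Delta^{-{\rm sgn}(R)}\br{R\cup T}$$
is an invariant of the closed connected manifold $Y$ with graph $T$ and
compatible structure $s$. Here ${\rm sgn}(R)$ is the signature of the linking
matrix.
\end{prop}

In example (a) this is the invariant of \cite{Bl,BBC}. In example (b) it is
$\cD$ times the invariant of \cite{CGP}, normalized as in \cite{D,DGP}.

\medskip
\pf Suppose first that all degrees are generic. Replacing a color $V$ on $R_i$
by $V\otimes a$ multiplies $\qd(V)$ by $\dim(a)$ and adds the curve $(R'_i)_a$.
By (\ref{erase}) and (\ref{char}) the term is unchanged, so the choice of
representatives does not matter. Neither does the orientation of $R_i$, since
$\qd(V^*)=\qd(V)$.

Slide a strand $V_0$ over $R_i$, and assume that $c_i-|V_0|$ is generic too.
Before the slide, decompose $V_0^*\otimes V$ into simple objects $V'$. After
it, decompose $V_0\otimes V'$ into simple objects $V$. If we use $\mt$-dual
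bases, both sides are expressed by the same terms $F(V,V')$, which contain the
factor $\qd(V)\qd(V')$. As above, $F$ is invariant under the diagonal action of
$A$. The two sides are
$$\sum_{V\in I_{c_i}/A}\frac1{|A_V|}\sum_{V'}F(V,V')\quad\mbox{and}\quad
\sum_{V'\in I_{c_i-|V_0|}/A}\frac1{|A_{V'}|}\sum_{V}F(V,V').$$
Each is the sum of $F$ over the orbits of pairs, divided by the orders of their
stabilizers. Hence such a slide preserves the value.

Consider two resolutions which differ at one component $R_i$, with fingers $V$
and $V'$. Comparing both with a third, we may assume that $c_i-|V|-|V'|$ is
generic. The diagram in which both fingers are slid over $R_i$ is obtained from
either resolution by one slide of the kind just treated. So all resolutions
have the same value. Given an arbitrary slide, choose the fingers so that all
the degrees which occur are generic, and when a component is slid, slide its
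finger along with it. This takes a resolution to a resolution. Thus
$\br{R\cup T}$ is invariant under all slides.

Let a meridian of arbitrary degree $x$ encircle $P$. Resolve it by a finger $V$
and apply (C3). In the term $\Pi^a_P$ the finger encircles an $a$-colored
strand. It comes off with the factor $\psi(|V|,a)$ and can be retracted. This
proves (C3) for $x$.

An isolated $\pm1$-framed unknot has degree $v$. Resolving it inside a small
ball shows that it multiplies every value by a scalar $\Delta_\pm$, which does
not depend on the finger by what we have proved. One slide turns a pair of
opposite unknots into a Hopf link with framings $1,0$ and degrees $0,v$.
Resolve the first component by a finger $V$ and apply (C3) to the second. The
full twist acts on $\Pi^a$ by $\psi(v,a)$ and cancels the coefficient in (C3).
Hence
$$\Delta_+\Delta_-=\sum_{V'\in I_{-|V|}/A}\frac{\qd(V')}{|A_{V'}|\,\qd(V)}
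\sum_a\dim(a)\dim\Hom(a,V\otimes V').$$
Only the orbit of $V'=V^*$ and the elements $a\in A_V$ contribute. These have
$\dim(a)=1$, because $\qd(V)\ne0$. So $\Delta_+\Delta_-=1$, and we put
$\Delta=\Delta_+$. By Kirby's theorem for manifolds containing a graph
\cite{RT}, any two presentations are related by isotopy and the moves just
considered.
\epf

Formula (\ref{erase}) holds for $\tau$, with $s$ in place of $s_T$. If $Y'$ is
obtained from $Y$ by surgery on a link $J$, additivity of the signature gives
\begin{equation}\label{surg}
\tau(Y',T,s)=\Delta^{-{\rm sgn}}\,\tau(Y,T\cup J,s).
\end{equation}
Here $J$ is resolved and colored as above, and ${\rm sgn}$ is the signature of
the trace of the surgery. This signature vanishes if $J$ lies on the mirror of
a double and has the surface framing, because the reflection extends to the
trace and reverses its orientation.

\hd{Cutting along spheres.}
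Let $S\subset Y$ be a sphere which is transverse to $T$ and meets a projective
edge. Let $P$ be the tensor product of the strands crossing it. Cut $Y$ along
$S$ and cap off by two balls containing the dual basis vectors
$f_i\in\Hom(\one,P)$ and $f^i\in\Hom(P,\one)$. Let $\tau^S(Y,T,s)$ be the sum
over $i$ of the invariants of the result. If $S$ separates, we take the product
over the two components.

\begin{lem}\label{cut}
If $S$ separates, then $\tau(Y,T,s)=\tau^S(Y,T,s)$. Otherwise, for any knot $K$
crossing $S$ once,
$$\tau(Y,T,s)=\cD\sum_{a\in A}\dim(a)\,\psi(s(K),a)^{-1}\,
\tau^S(Y,T\cup K_a,s).$$
\end{lem}

\pf In the first case, present and resolve each side separately. The sides give
morphisms $f:P\to\one$ and $f':\one\to P$, and
\begin{equation}\label{sep}
\mt(f'f)=\sum_i\mt(f_if)\,\mt(f'f^i).
\end{equation}
In the second case, $Y$ is obtained from the cut manifold by surgery on a small
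$0$-framed unknot $J$ which encircles $P$. Let $x$ be its degree. Applying (C3)
to $J$ gives $\tau(Y,T,s)=\sum_a\tau_a(T)$, where $\tau_a$ is the term with
$\Pi^a$, and $\tau_1=\cD\tau^S$. By (\ref{shift}), the diagram of
$\tau_1(T\cup K_a)$ contains $\Pi_P^{a^{-1}}\otimes\id_a$. Erasing $K_a$ from it
costs $\dim(a)\psi(s(K)-x,a)$, since $J$ is no longer present. Hence
$\tau_1(T\cup K_a)=\dim(a)\psi(s(K),a)\,\tau_{a^{-1}}(T)$.
\epf

Call a projective object $U$ {\it thin} if $\End(U)=\C$ and
$\Hom(a\otimes U,U)=0$ for $a\neq1$. The unit is thin in example (a), and so is
every simple projective object in example (b). For thin $U$ we have
$\qd(U)\neq0$, and only $a=1$ contributes when $P=U\otimes U^*$. Cutting along
such a sphere and capping with trivial arcs therefore costs $1/\qd(U)$ if the
sphere separates, and $\cD/\qd(U)$ otherwise.

\section{Refined state sum invariants}\label{s2}

{\bf Definition.}
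Decompose a closed connected 3-manifold $M$ into a handlebody $H$ of genus $g$,
$r$ handles of index 2 and $p$ handles of index 3. Let $L$ be a link, colored
by a thin object $U$, which consists of cocores of 2-handles and of one
unknotted arc in each 3-handle. If $U=\one$, the link may be omitted.

Embed $H$ in $S^3$ in the standard way. Then $\partial H$ carries meridians
$m_k$ and dual longitudes $l_k$ which bound disjoint discs outside $H$. Curves
on $\partial H$ have the surface framing, and $K^{\rm in}$, $K^{\rm out}$
denote their push-offs. Let $\delta_k$ be $m_k$ pushed further out than
everything else, with $\lk(l_k,\delta_k)=1$. Let $\ve_e\subset\partial H$ be
the attaching curves of the 2-handles. The chain-mail link is
$R=\delta\cup\ve$. For each 2-handle crossed by $L$ take a small $U$-colored
meridian of $\ve_e$, whose inner half runs in the direction of $L$. Call the
union of these circles $\hat L$.

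Let $s$ be a structure compatible with $L$, and let $h\in H^1(M;G)$. Choose a
cycle $y=\sum y_e\ve_e$ which bounds in $H$ and is Poincar\'e dual to $h$. The
sign is fixed by $h(K)=\lk(K,y)$ for $K\subset{\rm int}\,H$. Give $\ve_e$ the
degree $y_e$ and $\delta_k$ the degree $x_k=s(l_k)$.

Since $y$ does not link curves outside $H$, equation (\ref{char}) holds at each
$\delta_k$. At $\ve_e$ it says that the structure on $H$ with values $x_k$
extends over the 2-handle compatibly with $L$. So for fixed $y$ the solutions
$(x_k)$ correspond bijectively to the structures $s$. We set
$$Z(M,L,s,h)=\cD^{1-p}\,\qd(U)^p\,\br{R\cup\hat L}.$$
For the reduced $SU(N,K)$ category and $U=\one$ this is the invariant of
\cite{B}. Independence of the choices will follow from Theorem \ref{fact}.

\hd{Finite quotients.}
A state sum needs finitely many colors in each degree. Let $B\subset A$ be a
subgroup of finite index $n$ which acts freely on every $I_x$. Let $\Phi$ be a
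strict pivotal functor from $\cC$ to a pivotal category $\cS$ with a modified
trace, such that $\mt(\Phi f)=\mt(f)$. We assume the following.
\begin{itemize}
\item[(F1)] $\Phi(b)=\one$ for $b\in B$. If $|V|=|V'|$, then $\Phi$ induces an
isomorphism $\bigoplus_{b\in B}\Hom(b\otimes V,V')\to\Hom(\Phi V,\Phi V')$.
\item[(F2)] There is a bicharacter $\kappa:G\times B\to\C^*$ such that $\Phi$
takes a positive crossing of $b$ over $V$ to the scalar $\kappa(|V|,b)$.
\item[(F3)] A subgroup $C\subset G$ is given which $\psi$ identifies with the
character group of $A/B$. Moreover $U\cong U^*$ and $\psi(|U|,B)=1$.
\end{itemize}
In example (a) we can take $\cS=\cC$, $B=1$, $C=G$ and $U=\one$.

Consider a closed planar graph in $\cS$ with a generic simple edge $\Phi V$,
whose vertices are images of morphisms with additional $B$-colored legs. The
product $b$ of the legs is its {\it charge}. Cut the graph at that edge and
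lead the legs out over the other strands. By (F2) we obtain a multiple of the
image of a morphism $b\otimes V\to V$. Since $B$ acts freely, {\it a closed
graph of nontrivial charge vanishes}. In particular, let $P$ be a product of
generic simple objects of total degree $0$. Then $\Phi$ takes the dual bases of
$\Hom(b,P)$ and $\Hom(P,b)$, for all $b\in B$ together, to dual bases of
$\Hom(\one,\Phi P)$ and $\Hom(\Phi P,\one)$.

\hd{Modified $6j$-symbols.}
Take a triangulation of $M$ in which every edge has distinct ends and $L$ is a
union of edges through all the vertices. One exists for every nonempty link
\cite{GPT2}. We use the dual handle decomposition, with the 0-handles merged
along a maximal tree. Then $y$ is a cocycle on the edges. Adding a coboundary,
we make all $y_e$ generic.

A state assigns to each edge $e$ an object $\Phi V_e$ with $V_e\in I_{y_e}/B$.
The $\ve$-curves draw a tetrahedral graph around the center of each
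tetrahedron. Its value in $\cS$ is the modified $6j$-symbol, a form on four
spaces of type $\Hom(\one,\Phi P)$. We contract these forms along the triangles
with $\mt$-dual bases and put
$$\TV(M,L,h)=\sum_{\rm states}\ \prod_{e\not\subset L}\qd(V_e)
\prod_{e\subset L}\qb(V_e)\ {\rm contr}\Big(\bigotimes 6j\Big),$$
$$\qb(V)=\frac{\qd(U)}{n\zeta}\,\br{{\rm Hopf}(U,V)} .$$
This is the state sum of \cite{GPT2,GP} with the weight $\qb$. In example (a)
we have $\qb(V)=\dim V/\dim\cC_0$, and $\TV$ is the graded Turaev--Viro
invariant.

Let $\us$ be a structure with coefficients in $G/C$, compatible with $L$. We
say that $\us$ {\it matches} $h$ if
\begin{equation}\label{match}
\psi(\us(K),b)\,\kappa(h(K),b)=1\qquad\mbox{for all knots $K$ and all }b\in B.
\end{equation}
In example (a) there is a unique $\us$ and the condition is empty.

\begin{thm}\label{split}
If $\us$ matches $h$, then
$$\TV(M,L,h)=\frac1{n\zeta}\sum_sZ(M,L,s,h),$$
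where $s$ runs over the finitely many lifts of $\us$ to $G$ which are
compatible with $L$.
\end{thm}

\pf Choose $x_k^0\in G$ lifting $\us(l_k)$. For $x\in x^0+C^g$ let $F(x)$ be
the value of the following diagram. It is $R\cup\hat L$, with $\delta_k$
replaced by the operator $\cD\sum_a\psi(x_k,a)\Pi^a$ and with $\ve_e$ colored
by $(n\cD)^{-1}\sum_{V\in I_{y_e}/B}\qd(V)V$. We compute $\sum_xF(x)$ in two
ways.

The left-hand side of (\ref{char}) at $\ve_e$ is an element $c_e\in C$. By
(\ref{erase}) and (\ref{shift}), replacing the color $V$ of $\ve_e$ by
$V\otimes a$ multiplies the corresponding term by $\psi(c_e,a)$. This operation
permutes the terms, so $F(x)=0$ unless all $c_e$ vanish. If they do, $x$ comes
from a lift $s$. The color of $\ve_e$ is then equivalent to $\omega_{y_e}$,
since the $A$-orbit of $V$ consists of $n/|A_V|$ orbits of $B$. Hence
$\sum_xF(x)=\sum_s\br{R\cup\hat L}$.

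Now sum over $x$ first. The operator at $\delta_k$ becomes
$n\cD\sum_{b\in B}\psi(x^0_k,b)\Pi^b$. A circle of $\hat L$ around $V_e$ acts
as the scalar $\br{{\rm Hopf}(U,V_e)}/\qd(V_e)$, and we remove it. What remains
is a graph on $\partial H$ which crosses $m_k$ in a single edge, colored by
some $b_k\in B$.

Push this edge across the exterior disc bounded by $l_k$. It no longer crosses
$m_k$, and runs instead backwards along $l_k$, over the other strands. The
whole diagram now lies on the sphere obtained by compressing $\partial H$ along
the $m_k$, and we apply $\Phi$ to it. The signed sum of the degrees over which
$l_k$ passes is
$$\lk(l_k^{\rm out},y)-\lk(l_k^{\rm in},y)=-h(l_k).$$
By (F2) the $b_k$-edge therefore disappears with the factor
$\kappa(h(l_k),b_k)$. This cancels $\psi(x_k^0,b_k)$ by (\ref{match}).

We are left with a planar graph in $\cS$. It is the vertex connected sum of the
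tetrahedral graphs along the maximal tree, with dual bases inserted at the
other triangles. Formula (\ref{sep}) in $\cS$ turns it into the contraction of
the $6j$-symbols. If $|L|$ is the number of edges of $L$, we have shown that
\begin{equation}\label{expand}
\sum_s\br{R\cup\hat L}=(n\cD)^{g-r}
\Big(\frac{n\zeta}{\qd(U)}\Big)^{|L|}\,\TV(M,L,h).
\end{equation}
It remains to use $|L|=p$ and $g-r=1-p$.
\epf

In example (a), summing over $h$ gives the first formula of (\ref{old}).

\section{Relation with the surgery invariants}

\begin{thm}\label{fact}
Let $\cC$ satisfy (C1)--(C3) and let $U$ be thin. Then
$$Z(M,L,s,h)=\tau(M,L,s+h)\,\tau(-M,-L,s).$$
In particular, $Z$ depends only on $(M,L,s,h)$.
\end{thm}

\pf Surgery on $\delta$ turns the exterior of $H$ into a handlebody in which
the $m_k$ bound discs. So $S^3(\delta)=DH$, with mirror $\partial H$. Surgery
on $\ve_e$ glues in the double of the corresponding 2-handle. Hence
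$S^3(R)=DM^\circ$, where $M^\circ$ is $M$ without its 3-handles. The circles of
$\hat L$ become the doubles of the arcs $L\cap M^\circ$. The linking matrix of
$\delta$ is zero and $\ve$ lies on the mirror, so ${\rm sgn}(R)=0$. Thus
$\br{R\cup\hat L}=\tau(DM^\circ,\hat L,\sigma)$, where
$\sigma=s_{R\cup\hat L}$.

We have $\sigma(l_k^{\rm out})=x_k=s(l_k)$ and
$\sigma(l_k^{\rm in})=s(l_k)+h(l_k)$. The $l_k$ generate the first homology of
$M\setminus L$. So $\sigma$ restricts to $s+h$ on $M^\circ$ and to $s$ on
$-M^\circ$.

The mirror of $DM^\circ$ consists of $p$ spheres, each crossed by
$U\otimes U^*$. Cut along them in turn. Only the last one separates, and the
result is $(M,L)\sqcup(-M,-L)$. Lemma \ref{cut} gives the factor
$\cD^{p-1}\qd(U)^{-p}$, which cancels the normalization of $Z$. The two copies
of $L$ receive the same framing. A change of this framing multiplies the two
invariants by inverse scalars.
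\epf

\noindent{\bf Remark.} The product with $s$ and $s+h$ interchanged also appears
in \cite{B}. The two products differ in general. For $SU(2,2)$ the refined
invariants of $\mathbb RP^3$ are $\theta$ and $\theta^{-1}$, with $\theta$ a
primitive 16th root of unity, so the products are $\theta^2$ and $\theta^{-2}$.

\hd{Adding graphs.}
Let $T_+\subset M$ and $T_-\subset-M$ be graphs disjoint from $L$. Let $s_+$
and $s_-$ be compatible with $L\cup T_+$ and $-L\cup T_-$. Push both graphs
into an inner collar of $\partial H$, and reflect $T_-$ to the outer collar.
The structures $s_\pm$ agree on the $p$ punctured spheres. By Mayer--Vietoris
they are restrictions of a structure $\sigma$ on the double, from which we take
the degrees of $R$. The freedom in $\sigma$ changes $y$ by an arbitrary
coboundary. The last paragraph of the proof now gives
\begin{equation}\label{graphs}
\cD^{1-p}\qd(U)^p\br{R\cup\hat L\cup T_+\cup T_-}
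=\tau(M,L\cup T_+,s_+)\,\tau(-M,-L\cup T_-,s_-).
\end{equation}

\bigskip
\begin{center}{\bf Quantum groups}\end{center}

Let $\g$ be a simple Lie algebra of rank $\nu$ with $N$ positive roots. Let
$Q\subset\mathfrak h^*$ be the root lattice, with short roots of square length
2, and let $Q^*$ be the dual lattice. Take $q=e^{2\pi i/\ell}$, where
$\ell\geq3$ is odd and prime to $[Q^*:Q]$. Let $\cC$ be the category of weight
modules over the unrolled quantum group. We use the following facts from
\cite{GP,DGP}.
\begin{itemize}
\item $\cC$ is relative modular for $G=\mathfrak h^*/Q$. The group $A$ consists
of the one-dimensional modules $\C_b$ with $b\in\ell Q$.
\item Each $I_x$ consists of $\ell^\nu$ orbits of highest weight modules of
dimension $\ell^N$.
\item A positive crossing with a one-dimensional module $\C_\epsilon$ multiplies
vectors of weight $\mu$ by $q^{\br{\epsilon,\mu}}$.
\item The Steinberg module $U$ is simple, projective, self-dual and of degree
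$0$. A $V$-colored meridian acts on it by $\dim_\C V$.
\end{itemize}
We normalize $\mt$ by $\qd(U)=1$. Applying $\mt$ to (C3) with $P=U\otimes U^*$
gives $\zeta=\ell^{\nu+2N}=\ell^{\dim\g}$.

Let $\cS$ be the category of weight modules over the non-restricted quantum
group of De Concini and Kac, with its modified trace \cite{GP,CGHP}. Its Cartan
generators are indexed by a lattice between the root and weight lattices. Let
$\Lambda$ be the dual of that lattice, so that $Q\subset\Lambda\subset Q^*$.
The category $\cS$ is graded by a solvable group $\mathcal G$, isogenous to the
dual Poisson--Lie group $\{(tu_+,t^{-1}u_-)\}$ \cite{DKP}. Its diagonal torus
is $\mathbb T=\mathfrak h^*/\Lambda$. It is proved in \cite{GP} that the state
sum of $\cS$, with the weight $\qb=\ell^{-N-\nu}$, is an invariant
$\TV(M,L,\phi)$ of a nonempty link $L\subset M$ and a conjugacy class of
homomorphisms $\phi:\pi_1(M)\to\mathcal G$.

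Let $\Phi:\cC\to\cS$ be the forgetful functor. A modified trace on the
projective objects of $\cC$ is determined by one number $\qd(V)$, so we can
scale the trace of $\cS$ to be compatible with $\Phi$. This does not change the
state sum. Put $B=A$ and $C=0$. Decomposing a module map according to the shift
of weights gives (F1). Condition (F2) holds with $\kappa(x,b)=q^{\br{x,b}}$, so
$\psi=\kappa^2$. Our weight $\qb=\ell^N/\zeta$ is that of \cite{GP}. Since
$Q/\ell Q\cong\Lambda/\ell\Lambda$, the simple objects of $\cS$ in a generic
diagonal degree are the $\Phi V$ with $V\in I_x/B$, for any lift $x\in G$ of
that degree.

Let $\pi:G\to\mathbb T$ be induced by multiplication by 2. Its kernel
$\frac12\Lambda/Q$ has order prime to $\ell$. So every element of the kernel is
the degree of a module $\C_\epsilon$ with $\epsilon\in\frac\ell2\Lambda$. Note
that $\Phi(\C_\epsilon\otimes\C_\epsilon)=\one$.

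\begin{thm}\label{qg}
Let $\phi:\pi_1(M)\to\mathcal G$ be any homomorphism, and let
$h\in H^1(M;\mathbb T)$ be its diagonal part. There are a link
$\gamma\subset M\setminus L$ and a class $u\in H^1(M\setminus\gamma;G)$ with
$\pi(u)=h$. For any such pair, color each component of $\gamma$ by a module
$\C_\epsilon$, $\epsilon\in\frac\ell2\Lambda$, whose degree is the value of $u$
on its meridian. Color $L$ by the Steinberg module. Then
$$\TV(M,L,\phi)=\ell^{-\dim\g}\;\tau(M,L\cup\gamma,u)\;
\tau(-M,L\cup\gamma,-u).$$
If $H_1(M;\Z)$ is torsion-free, one may take $\gamma=\emptyset$.
\end{thm}

\pf The class $h$ lifts whenever $H_1(M\setminus\gamma;\Z)$ is free. This holds
if the components of $\gamma$ generate $H_1(M;\Z)$. Indeed $H_1(M,\gamma)$ is
then free, and hence so is $H^2(M,\gamma)\cong H_1(M\setminus\gamma)$.

Suppose first that $\phi$ is diagonal. If $\gamma=\emptyset$, then $-u$ matches
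$2u$, and the formula follows from Theorems \ref{split} and \ref{fact}. In
general we use (\ref{graphs}) with $T_\pm=\gamma$, $s_\pm=\pm u$ and generic
$y_e$. The orientation of $L$ does not matter, as $U$ is self-dual. Give
$\gamma$ a generic projection to $\partial H$ with blackboard framing. Then
$T_+\cup T_-$ is a double strand colored by $\C_\epsilon\otimes\C_\epsilon$,
with one layer on each side of $\partial H$.

Evaluate the left-hand side of (\ref{graphs}) as in the proof of Theorem
\ref{split}. No averaging is needed, since $n=1$. The coefficient of the
$b_k$-edge is $\psi(-u(l_k),b_k)$. When this edge has been pushed over all
other strands, its crossings contribute
$$\kappa\big(\sigma(l_k^{\rm in})-\sigma(l_k^{\rm out}),b_k\big)
=\kappa(2u(l_k),b_k),$$
so the two factors cancel again. At every other crossing, a strand or a double
strand passes between the layers of a double strand. It picks up two inverse
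factors $q^{\pm\br{\epsilon,\mu}}$. Thus $\Phi$ erases the double strands.

We obtain $\zeta$ times the state sum for the image $\bar y$ of $y$ under the
projection $G\to\mathbb T$. The double strands have degree $0$ in $\mathbb T$.
Therefore $\bar y$ is a cocycle, and
$\lk(l_k^{\rm in},\bar y)=\pi(u(l_k))=h(l_k)$. This settles the diagonal case.

For general $\phi$, choose a $\mathcal G$-valued cocycle whose diagonal part is
generic on every edge. Conjugation by a suitable one-parameter subgroup of
$\mathbb T$ contracts both $u_+$ and $u_-$. So conjugates of our cocycle
converge to its diagonal part. As $\TV$ is invariant under conjugation, it
suffices to see that the state sum is continuous near a generic cocycle.

The quotients of the quantum group at the points of $\mathcal G$ form a bundle
of finite-dimensional algebras. Near a semisimple fibre the simple modules can
be chosen to vary continuously. The spaces $\Hom(V_3^*,V_1\otimes V_2)$ are
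spaces of maps between continuous families of modules over these semisimple
algebras, so they form vector bundles. Finally, fix a generic simple $V_0$. A
varying simple module $V$ is the image of a continuously varying idempotent of
$V_0\otimes V_0^*\otimes V$. The number $\qd(V)/\qd(V_0)$ is the partial trace
of this idempotent over the last two factors, so $\qd$ is continuous. Hence all
ingredients of the state sum are continuous.
\epf

For example, $\TV(S^3,L)=\ell^{-\dim\g}\br L\br{\bar L}$, where $L$ and its
mirror image $\bar L$ are colored by the Steinberg module.

\section{Topological quantum field theories}

We return to the general data (C1)--(C3) and (F1)--(F3).

\hd{Surfaces and cobordisms.}
A {\it marked surface} is a closed connected triangulated surface $\Sigma$
whose vertices are framed, signed and colored by $U$. It comes with a cocycle
$h$ having generic values, a matching structure $\us$ on the complement of the
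vertex set $\Sigma^0$, and a handlebody $H_\Sigma$ which it bounds. We also fix
a base point $o$ next to one vertex. No graph is allowed to pass between $o$
and this vertex.

A {\it cobordism} is a connected triangulated manifold $W$ with
$\partial W=-\Sigma_1\sqcup\dots\sqcup-\Sigma_k\sqcup\Sigma'$, $k\geq0$. It
contains a tangle $L$ made of interior edges, which passes through all interior
vertices and ends at all boundary vertices. It carries a generic cocycle and a
matching structure $\us$, both extending those on the boundary. We write $h$
for the class of the cocycle relative to the boundary vertices. Choose disjoint
framed arcs $K_i\subset W\setminus L$ from the base points of the $\Sigma_i$ to
that of $\Sigma'$. Then $h(K_i)\in G$ is defined.

The cylinder $\Sigma\times I$, triangulated by two layers of prisms, is a
cobordism with $L=\Sigma^0\times I$ and $h(o\times I)=0$.

\hd{Surgery TQFT.}
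Let $s$ be a structure on $\Sigma\setminus\Sigma^0$ and let $a\in A$. Consider
graphs in $H_\Sigma$ which end at $\Sigma^0$ with color $U$ and at $o$ with
color $a$, and which have a compatible structure extending $s$. Gluing and
applying $\tau$ defines a pairing $\br{\ ,\ }$ with the analogous graphs in
$-H_\Sigma$. Let $\V_a(\Sigma,s)$ be the span of the graphs in $H_\Sigma$
modulo the kernel of this pairing.

Surgery on a system of meridians of $H_\Sigma$, placed in
$\Sigma\times\{\frac12\}$, turns $\Sigma\times I$ into $-H_\Sigma\#H_\Sigma$.
Conversely, the cylinder is obtained from this connected sum by surgery on the
dual link $J$. Let $T\subset\Sigma\times I$ be a graph, with a compatible
structure, which contains $\Sigma^0\times I$ and the $a$-colored line
$o\times I$. Resolve $J$, color it with $\omega$, and cut along the connected
sum sphere as in Lemma \ref{cut}. We obtain a finite sum
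$\sum_je'_j\otimes e_j$ of pairs of graphs in $-H_\Sigma$ and $H_\Sigma$, which
we call the {\it splitting} of $T$. By (\ref{surg}) and Lemma \ref{cut},
\begin{equation}\label{cyl}
\tau(DH_\Sigma,\,w\cup T\cup w')=\sum_j\br{e'_j,w}\br{w',e_j}
\end{equation}
for all graphs $w\subset H_\Sigma$ and $w'\subset-H_\Sigma$. There is no
signature term, because the surgery takes place on the mirror. So $T$ acts as
the operator $\sum_j\br{e'_j,\cdot}\,e_j$. Taking $T$ vertical, we see that
$\V_a(\Sigma,s)$ is finite-dimensional, and is zero for almost all $a$.

Given a cobordism $W$ with a structure $s$, color $K_i$ by $a_i$ and fill in
the boundary with handlebodies containing graphs. The values of $\tau$ are the
coefficients of an operator
$$\tau(W,s):\bigotimes_i\V_{a_i}(\Sigma_i,s)\longrightarrow
\V_{a_1\otimes\dots\otimes a_k}(\Sigma',s).$$
It is well defined by (\ref{surg}), because the complement of any one of the
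handlebodies is obtained from its mirror image by surgery. In the same way $-W$
gives an operator $\tau(-W,s)$ in the opposite direction.

\hd{State sum TQFT.}
Let $E(\Sigma)$ be the space of $\cS$-colorings of the graph dual to the
triangulation of an incoming surface, with edge degrees given by $h$. Let
$E'(\Sigma)$ be the corresponding space for an outgoing surface. The state sum
of $W$, with weights on the interior edges only, is a multilinear form on
$\prod_iE(\Sigma_i)\times E'(\Sigma')$.

As usual (compare \cite{T,GP}), the state space $\TV(\Sigma,h)$ is the quotient
of $E(\Sigma)$ by the kernel of the form of the cylinder. The operator $\TV(W)$
is the one whose composite with the cylinder form of $\Sigma'$ is the form of
$W$. The cylinder form lets one move boundary components from the source to the
target. So these operators, together with the closed invariants, determine the
whole theory.

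\begin{thm}\label{tqft}
For every marked surface there is an isomorphism
$$\TV(\Sigma,h)\cong\cH(\Sigma):=\bigoplus_s\ \bigoplus_{a\in A,\,b\in B}
\Hom\big(\V_a(\Sigma,s),\V_{a\otimes b}(\Sigma,s+h)\big),$$
where $s$ runs over the compatible lifts of $\us$, with the following property.
If $f_i\in\cH(\Sigma_i)$ lies in the summand $(s_i,a_i,b_i)$, then
$$\TV(W)(f_1\otimes\dots\otimes f_k)=\lambda\sum_s
\tau(W,s+h)\circ(f_1\otimes\dots\otimes f_k)\circ\tau(-W,s).$$
The sum is over the compatible lifts of $\us$ on $W$ which restrict to the
$s_i$, and
$$\lambda=\prod_i\psi(h(K_i),a_ib_i)^{-1}\,\kappa(h(K_i),b_i).$$
\end{thm}

Here $\bigotimes(a_i\otimes b_i)$ is identified with
$(\bigotimes a_i)\otimes\prod b_i$ by the braiding and by the isomorphism
$\bigotimes b_i\to\prod b_i$ which $\Phi$ takes to the identity.

\hd{Lifts of colorings.}
A {\it lift of charge $b$} is a $\cC$-coloring $\Gamma$ of the dual graph,
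placed in $\Sigma\times\{\frac12\}$, with simple edge colors of the degrees
given by $h$. It has one extra leg, colored by $b\in B$, which runs from a
vertex adjacent to the region of $o$ to $(o,1)$. Since $h$ is generic, fusion
writes any graph in $(\Sigma\setminus\Sigma^0)\times I$ with this homology
class and this leg as a combination of lifts.

The colorings $\Phi\Gamma$ span $E(\Sigma)$. Indeed, by (F1) each vertex of an
$\cS$-coloring is a sum of images of vertices with a $B$-colored leg. By (F2),
leading all these legs to $o$ changes the image only by a nonzero scalar.

Together with the vertical strands at $\Sigma^0$ and $o$, a lift defines
operators $\V_a(\Sigma,s)\to\V_{a\otimes b}(\Sigma,s+h)$ for all $a$ and $s$.
Let $\iota(\Gamma)\in\cH(\Sigma)$ be this family multiplied by $\cD\,c(\Sigma)$,
where
$$c(\Sigma)=(n\cD)^{\chi(\Sigma)/2}\big(\qd(U)/n\zeta\big)^{|\Sigma^0|/2}$$
for a fixed choice of square root. Lifts $\Gamma'$ for an outgoing surface are
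defined symmetrically. They give elements $\iota(\Gamma')$ of the space
$\cH'(\Sigma)$ of maps in the opposite direction.

\begin{lem}\label{onto}
The elements $\iota(\Gamma)$ span $\cH(\Sigma)$, and the elements
$\iota(\Gamma')$ span $\cH'(\Sigma)$.
\end{lem}

\pf We prove the first statement, the second being symmetric. Adding a curve
$K_a$ below $\Gamma$ multiplies the $s$-component of $\iota(\Gamma)$ by
$\dim(a)\psi(s(K),a)$. By (F3) these scalars separate the lifts of $\us$. So we
may fix $s$.

Take graphs $w'\subset-H_\Sigma$ and $w\subset H_\Sigma$ which represent a
covector on $\V_a(\Sigma,s)$ and a vector in $\V_{a\otimes b}(\Sigma,s+h)$.
Inside $-H_\Sigma\#H_\Sigma$, form the band sum of a $U$-edge of $w'$ with a
$U$-edge of $w$ across the sphere. Present this manifold by surgery on the
cylinder. We get a combination $T$ of graphs in $\Sigma\times I$. By
(\ref{surg}) and Lemma \ref{cut}, it acts as $\qd(U)^{-1}\br{w',\cdot}\,w$.

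For each vertex $z\in\Sigma^0$, detach the two ends of $T$ at $z$ and join them
by an arc parallel to $z\times I$. Encircle this arc and $z\times I$ by a small
circle of degree $x_z$, resolved and colored with $\omega$. Join the two
$a$-colored ends by an arc as well. The result $\Gamma$ lies in
$(\Sigma\setminus\Sigma^0)\times I$ and has a single $b$-colored leg. It
changes the structure from $s$ to $s+h$, so its cocycle is cohomologous to $h$.
The degrees $x_z$ change this cocycle by an arbitrary coboundary, and we choose
them to make it equal to $h$. Then $\Gamma$ is a combination of lifts.

To find its action on $\V_{a'}(\Sigma,s)$, add the vertical strands and apply
(C3) to the small circles. Since $U$ is thin, this reconnects the $U$-colored
ends of $T$ to the boundary, up to a nonzero scalar. The antiparallel strands
$a'$ and $a$ remain. If $a'=a$, they reconnect too, and we get a nonzero
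multiple of $\br{w',\cdot}\,w$. If $a'\neq a$, the connected sum sphere is
crossed by $U\otimes U^*\otimes a'\otimes a^*$, and we get zero by Lemma
\ref{cut}. These operators of rank one span the $s$-component of $\cH(\Sigma)$.
\epf

\begin{lem}\label{form}
Let $\Gamma_i$ and $\Gamma'$ be lifts of charges $b_i$ and $b'$. The state sum
of $W$ on $(\Phi\Gamma_1,\dots,\Phi\Gamma_k,\Phi\Gamma')$ vanishes unless
$b'=\prod b_i$. In that case it equals
$$\frac1{n\zeta}\sum_s\sum_{a_1,\dots,a_k}\lambda\,\dim(a')\,
{\rm Tr}_{\V_{a'}(\Sigma',s)}\Big(\iota(\Gamma')\,\tau(W,s+h)
\Big(\bigotimes_i\iota(\Gamma_i)\Big)\tau(-W,s)\Big),$$
where $a'=a_1\otimes\dots\otimes a_k$.
\end{lem}

\pf Let $H$ be the complement of a neighborhood of the 1-skeleton, and let $g$
be its genus. Then $W$ is obtained from $H$ by attaching $r$ handles of index
2, dual to the interior edges, and $p$ handles of index 3, dual to the interior
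vertices. The boundary graphs lie on $\partial H$ and are disjoint from the
$\ve$-curves. Together with these curves they form the cycle $y$ and draw the
tetrahedral graphs. Each term of the state sum is the value of a closed planar
graph of charge $b'^{-1}\prod b_i$. This proves the first claim.

Suppose that $b'=\prod b_i$. Join the legs by $b_i$-colored lines along the
$K_i$, pushed into the inner collar of $\partial H$. Call the resulting graph
$\Gamma$, and form $R\cup\hat L\cup\Gamma$ as in Section \ref{s2}. The proof of
(\ref{expand}) applies to this diagram. The only new crossings which contribute
are those where the $b_i$-lines pass under $y$. By (F2) and (C2) they multiply
the right-hand side of (\ref{expand}) by
$$\mu=\prod_i\psi(h(K_i),b_i)\,\kappa(h(K_i),b_i)^{-1}.$$

As in Theorem \ref{fact}, $R$ presents the double of $W$ without its 3-handles.
Now none of the $p$ spheres separates, so
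$$\br{R\cup\hat L\cup\Gamma}=(\cD/\qd(U))^p\,\tau(DW,DL\cup\Gamma,\sigma).$$
The structure $\sigma$ restricts to $s+h$ on $W$ and to $s$ on $-W$. On the
doubled arc $DK_i=K_i^{\rm in}\cup-K_i^{\rm out}$ it takes the value
$\lk(DK_i,y)=h(K_i)$. We have $g-r=1-p-\chi(\partial W)/2$, and $|L|-p$ is half
the number of boundary vertices. Hence the state sum equals
\begin{equation}\label{double}
\frac{c(\Sigma')\prod_ic(\Sigma_i)}{n\cD\,\mu}\
\sum_s\tau(DW,DL\cup\Gamma,\sigma).
\end{equation}

Each component $\Sigma$ of the mirror has a collar in $DW$. Use (\ref{surg}) to
replace every collar by $-H_\Sigma\#H_\Sigma$ with its link $J$. Again there is
no signature term. Cut along the spheres at $\Sigma_1,\dots,\Sigma_k$ by Lemma
\ref{cut}, using the knots $DK_i$. This introduces the lines $(DK_i)_{a_i}$ and
the factor
$$\cD^k\prod_i\dim(a_i)\,\psi(h(K_i),a_i)^{-1}.$$
The sphere at $\Sigma'$ now separates, and we cut along it too.

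The result consists of $W$ and $-W$, filled in by the splittings of the graphs
in the collars. By (\ref{cyl}) these splittings are the operators of the lifts.
So we obtain the trace in the statement, divided by
$\cD^{k+1}c(\Sigma')\prod_ic(\Sigma_i)$. Substitution in (\ref{double})
finishes the proof.
\epf

\noindent{\bf Proof of Theorem \ref{tqft}:}
For the cylinder we have $\lambda=1$, and its surgery operators are identities.
By Lemma \ref{form}, the cylinder form on $(\Phi\Gamma,\Phi\Gamma')$ is the
value on $(\iota(\Gamma),\iota(\Gamma'))$ of a weighted trace pairing between
$\cH(\Sigma)$ and $\cH'(\Sigma)$. This pairing is nondegenerate.

The $\Phi\Gamma'$ span $E'(\Sigma)$ and the $\iota(\Gamma')$ span
$\cH'(\Sigma)$. Therefore a combination of lifts vanishes in $\TV(\Sigma,h)$ if
and only if it is killed by $\iota$. Since the lifts span both $\TV(\Sigma,h)$
and $\cH(\Sigma)$, the rule $\Phi\Gamma\mapsto\iota(\Gamma)$ is a well defined
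isomorphism. Comparing Lemma \ref{form} for $W$ and for $\Sigma'\times I$ gives
the formula for $\TV(W)$.
\epf

For the quantum groups of the previous section we have $A=B$, and $-u$ matches
$2u$. Write $\V=\bigoplus_a\V_a$.

\begin{cor}\label{last}
For these quantum groups and a $G$-valued cocycle $u$ with $2u$ generic,
$$\TV(\Sigma,2u)\cong\Hom\big(\V(\Sigma,-u),\V(\Sigma,u)\big).$$
A cobordism with cocycle $2u$ and $u(K_i)=0$ acts by
$f\mapsto\tau(W,u)\,f\,\tau(-W,-u)$.
\end{cor}

Our arguments use the braiding of $\cC$ and the commutativity of $G$. Theorem
\ref{qg} reaches non-diagonal bundles by a limit, and only on closed manifolds.
We have not extended Corollary \ref{last} to such bundles, nor Theorem \ref{qg}
to orders $\ell$ which share a factor with $2[Q^*:Q]$.

\end{document}
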